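# Two-rowed forbidden configurations over three symbols: an iterated-logarithm term and exact values

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\operatorname{forb}(m,3,F)$ be the largest number of distinct columns in an $m$-rowed $\{0,1,2\}$-matrix that has no submatrix equal to a row and column permutation of $F$. Let $F(a,b,c,d)$ be the two-rowed matrix with $a,b,c,d$ copies of the columns $00,10,01,11$. Thus $p\cdot K_2=F(p,p,p,p)$ and $p\cdot I_2=F(0,p,p,0)$.

Dillon and Sali [DS] settled the case $\max\{a,d\}\ge\min\{b,c\}$. In particular,
$$\operatorname{forb}(m,3,p\cdot K_2)=2^m+m2^{m-1}+(p-1)\binom m2\qquad\text{when }2^{m-2}\ge p-1 .$$
They also showed that $b$ and $c$ may both be replaced by $p=\min\{b,c\}\ge1$ when $2^{m-2}\ge(\max\{a,b,c,d\}-1)m^2$. Up to exchanging 0 and 1, this leaves $F(a,p,p,d)$ with $0\le d\le a<p$.

Throughout, $p\ge3$, logarithms have base 2, and
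$$n=p-1,\quad r=\lceil\log n\rceil,\quad \delta=n-2^{r-1}>0,\quad q_0=p-a\le q_1=p-d,$$
$$Q(s,t)=q_0\binom{s+1}2+q_1\binom{t+1}2,\qquad N_r=\binom{\lfloor r/2\rfloor+1}2+\binom{\lceil r/2\rceil+1}2=\left\lfloor\frac{(r+1)^2}4\right\rfloor .$$
We study the deficit
$$D=\operatorname{forb}(m,3,p\cdot K_2)-\operatorname{forb}(m,3,F(a,p,p,d)).$$

### Previous results

The best results I know are those of Peaslee, Sali and Yan [PSY]. I recall no later improvement, though I could not search the literature.

* For $a=d=0$ and $m\ge2r+2$, the deficit is a number $g_p$ independent of $m$. Their main theorem is $g_p\sim\frac12p\log^2p$. When optimized, their estimates place $n\binom{r+1}2-g_p$ between $\Omega(pr)$ and $O(pr^{3/2}\sqrt{\log r})$.
* For $q_0=q_1=q\le n$ and $m\ge2N_r+2$, they prove $D=qN_r$ in three cases: $q=1$; $q\le\delta/2$; or both $qN_r\le2^{r-3}$ and $q\le\frac12(\lfloor r/2\rfloor+1)\delta$. They also show that this formula can fail.
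* For $a,d\ge1$ and large $m$, they prove $D\le\min_{s+t=r}Q(s,t)$, and suggest that this is tight in several further cases.

### New results

Put $\operatorname{tw}(0)=1$ and $\operatorname{tw}(i+1)=2^{\operatorname{tw}(i)}$. The iterated logarithm $\log^*x$ is the least $i\ge0$ with $x\le\operatorname{tw}(i)$. All implied constants are absolute.

The first result determines the second-order term of $g_p$, including its constant.

**Theorem A.**
$$g_p=\tfrac12\,p\log^2p-2\,p\,(\log p)(\log^*p)+O(p\log p).$$

It is a special case of an estimate that is uniform in $a$.

**Theorem B.** Let $d=0$, $0\le a<p$ and $m\ge\binom{r+3}2$. With the convention $p/0=\infty$,
$$D=(p-a)\binom{r+1}2-2pr\log^*\min\{r,p/a\}+O(pr).$$

The third result gives the exact answer for all but finitely many triples $(a,p,d)$ with $1\le d\le a<p$.

**Theorem C.** Let $m\ge\binom{r+3}2$. Suppose that (i) $d\ge1$ and $r\ge28$, or (ii) $q_0\le n/12$. Then
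$$D=\min\Big\{\min_{s+t=r}Q(s,t),\ \min_{s+t=r-1}\big(Q(s,t)+(s+1)(t+1)\delta\big)\Big\},$$
where $s,t$ are nonnegative integers, and $t=0$ if $d=0$.

**Corollary D.** If $q_0=q_1=q$, $1\le q\le n$, $r\ge28$ and $m\ge N_r+2r$, then
$$D=\min\{qN_r,\ qN_{r-1}+\delta N_r\}.$$
In this range, the formula $D=qN_r$ holds if and only if $q\le(\lfloor r/2\rfloor+1)\delta$.

Marks and the transitivity argument come from [DS, PSY]. The constructions attaining Theorem C are those of [PSY], restated using trees; the matching bound is new. The tree representation in Lemma 1 is a version of Buneman's classical representation of compatible splits [B], and is proved below.

From now on $m\ge\binom{r+3}2=\binom{r+1}2+2r+3$.

## 2. Markings and trees

A *marking* assigns to each pair of rows one of the four binary patterns on that pair. A column *has a mark* at the pair if it shows the assigned pattern there. The *capacity* of the pair is

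* $n$ for the patterns $01$ and $10$;
* $n-q_0=a-1$ for $00$;
* $n-q_1=d-1$ for $11$.

A matrix avoids $F(a,p,p,d)$ exactly when, for some marking, the number of marks at each pair is at most its capacity. In particular, a pattern of capacity $-1$ cannot be assigned.

Let $T$ be an oriented tree whose edges are the rows. At an edge $e$, let the values 0 and 1 designate the components of $T-e$ containing the tail and the head of $e$, respectively. For two distinct edges, exactly one binary pattern designates disjoint components. Assigning this pattern to each pair gives a *tree marking*.

Put $U=2^m+m2^{m-1}=\sum_{X\subseteq[m]}(|X|+1)$.

**Lemma 1.** A tree marking has exactly $U$ unmarked columns in $\{0,1,2\}^m$. Any other marking has at most $U-2^{m-3}$.

*Proof.* Let $b(X)$ count the unmarked vectors in $\{0,1\}^X$. The number of unmarked columns is $\sum_Xb(X)$.

For $e\notin X$, at most one unmarked vector on $X$ has two unmarked extensions to $X\cup\{e\}$. Indeed, two such vectors would differ in some row $f$, and their extensions would show all four patterns on $\{e,f\}$. Hence
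$$b(X\cup\{e\})\le b(X)+1,\tag{1}$$
and so $b(X)\le|X|+1$. Equality holds for a tree marking, since the $|X|+1$ components of $T-X$ give distinct unmarked vectors.

Now take any marking. A *literal* $x$ is a row together with a binary value, and $\bar x$ has the opposite value. Write $x\to y$ if $(x,\bar y)$ is an assigned pattern.

Suppose $x\to y\to z$. The three rows are distinct, because each pair has only one assigned pattern. The truth values of $(x,y,z)$ in an unmarked vector must be FFF, FFT, FTT or TTT. Unless $x\to z$, the third pair excludes at least one of these. Then (1) gives $b(X)\le|X|$ for all $2^{m-3}$ sets $X$ containing the three rows, which is the stated bound.

It remains to show that if $\to$ is transitive, then the marking is a tree marking. We induct on the number of rows. Choose a minimal literal $x$ of the strict partial order $\to$, say on row $e$, and represent the other rows by a tree.

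By minimality, every other row $f$ has a literal $y_f$ with $x\to y_f$. No pattern $(y_f,y_g)$ is assigned, since this would give $x\to y_f\to\bar y_g$ as well as $x\to y_g$. So the subtrees designated by the $y_f$ meet pairwise. By the Helly property of subtrees, they have a common vertex. Attach $e$ there as a pendant edge, oriented so that $x$ designates the new leaf. This tree induces the marking. ∎

We also need a supply of columns with one mark:

> **(∗)** In a tree marking, if the shortest path $P$ containing $e$ and $f$ omits $h$ edges, then at least $2^h$ columns have their only mark at $\{e,f\}$.

To obtain them, put the assigned pattern on $e,f$ and put 2 on the rest of $P$. On each edge outside $P$, put either 2 or the value designating the component that contains $P$.

## 3. Reduction to a packing problem

An *hourglass* is an oriented tree formed by two subtrees that share just one vertex $o$, with edge sets $A$ and $B$, such that $|A|,|B|\ge r$, all edges of $A$ point towards $o$, and all edges of $B$ point away from $o$.

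Let $P_e$ be the path that starts with the edge $e$ and ends at $o$. The assigned patterns are as follows.

* A pair $(e,f)\in A\times B$ has pattern $(0,1)$.
* A pair $(e,e')$ in $A$ with $e'\in P_e$ has pattern $(0,1)$. A pair in $A$ not lying on a common path to $o$ has pattern $00$.
* In $B$ the same rule holds with 0 and 1 exchanged.

For $e\in A$ and $f\in B$, put
$$u(e)=|A|-|P_e|,\qquad v(f)=|B|-|P_f|,\qquad \rho(e,f)=r-u(e)-v(f).$$
Call $(e,f)$ a *cell*, of *rank* $\rho(e,f)$, if $\rho(e,f)\ge1$. Let $\mathcal C$ be the set of cells. By (∗), every pair of rows that is not a cell is the only mark of at least $2^r\ge n$ columns.

A column is *internal* if it has a mark and all its marks are at cells. A *packing* is a set $\mathcal H$ of internal columns that marks each cell at most $n$ times.

**Lemma 2.** Internal columns correspond bijectively to the following data:

* a cell $(e,f)$, called the *corner*, of some rank $\rho$;
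* sets $I,J$ of nonnegative integers, both containing 0, with $\max I+\max J\le\rho-1$;
* one of $2^{r-\rho}$ choices for the entries outside $P_e\cup P_f$.

Write $P_e=e_0e_1\cdots$ and $P_f=f_0f_1\cdots$. The marks of the column are the cells $(e_i,f_j)$ with $i\in I$ and $j\in J$. Their ranks are $\rho-i-j$.

*Proof.* Let $S$ be the set of zeros of a column in $A$, and $S'$ its set of ones in $B$. Its marks between $A$ and $B$ form $S\times S'$, so both sets are nonempty for an internal column.

There is no mark inside $A$ exactly when $S\subseteq P_e$ for some $e\in S$, necessarily unique, and all entries on $P_e\setminus S$ are 2. Each of the other $u(e)$ entries in $A$ may be 1 or 2. The same argument applies to $B$. Let $I,J$ index $S,S'$ along the two paths. All marks are cells exactly when $\max I+\max J\le\rho-1$. Finally, $|A|,|B|\ge r$ gives $|P_e|,|P_f|\ge\rho$, so every such choice of $I,J$ is possible. ∎

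Call a pair $(s,t)$ of nonnegative integers *allowed* if $s+t\le r$, with $s=0$ when $a=0$ and $t=0$ when $d=0$. For such a pair, write
$$k=r-s-t.$$

Construct a tree $T_{s,t}$ from a directed path with $m-s-t$ edges by adding $s$ pendant edges into its second vertex and $t$ pendant edges out of its penultimate vertex. Since $m\ge2r+2$, we can choose $o$ on the path so that this is an hourglass with $|A|,|B|\ge r+1$.

Its $u$-values are $\max\{i,s\}$ for $0\le i<|A|$, and its $v$-values are $\max\{j,t\}$ for $0\le j<|B|$. It has $\binom{s+1}2$ pairs with pattern $00$ and $\binom{t+1}2$ with pattern $11$. Its number of cells is
$$|\mathcal C|=st+(s+t)k+\binom{k+1}2=\binom{r+1}2-\binom{s+1}2-\binom{t+1}2.\tag{2}$$

**Lemma 3.** If $(s,t)$ is allowed and $\mathcal H$ is a packing in $T_{s,t}$, then
$$D\le Q(s,t)+n|\mathcal C|-|\mathcal H|.$$

*Proof.* Take $\mathcal H$ and all $U$ unmarked columns. Fill every pair that is not a cell to its capacity, using columns whose only mark is at that pair. ∎

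For the reverse direction, call $w:\mathbb Z\to\mathbb R$ *valid* if $w(\rho)=0$ for $\rho\le0$ and every packing in every hourglass satisfies
$$n|\mathcal C|-|\mathcal H|\ge\sum_{c\in\mathcal C}w(\rho(c)).$$
Put $W(j)=\sum_{\rho=1}^jw(\rho)$ and
$$E_w(s,t)=\sum_{i,j\ge0}w\big(r-\max\{i,s\}-\max\{j,t\}\big).$$
For allowed pairs this equals
$$E_w(s,t)=st\,w(k)+(s+t)W(k)+\sum_{j=1}^kW(j).\tag{3}$$

**Lemma 4.** For every valid $w$,
$$D\ge\min_{(s,t)\text{ allowed}}\big(Q(s,t)+E_w(s,t)\big).$$

*Proof.* Take an extremal matrix and a marking whose capacities it respects. Let $\nu_0$ and $\nu_1$ count the pairs with patterns $00$ and $11$.

*Step 1: the marking comes from an hourglass.* Lemma 3 for $T_{0,0}$ gives $D\le n\binom{r+1}2<2^{m-3}$. There are at most $n\binom m2$ marked columns, so Lemma 1 forces a tree marking.

Summing capacities gives $D\ge q_0\nu_0+q_1\nu_1$. If $a\ge1$, Lemma 3 for $T_{r,0}$ gives $D\le q_0\binom{r+1}2$, and hence $\nu_0+\nu_1\le\binom{r+1}2$. If $a=0$, then $\nu_0=\nu_1=0$.

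Order the edges by strict inclusion of their tail components. Then $e<f$ exactly when $(e,f)$ has pattern $(0,1)$. The incomparability graph has $\nu_0+\nu_1$ edges, so it has at least $m-\nu_0-\nu_1\ge2r$ components.

These components are linearly ordered. Indeed, no element lies between two incomparable elements, so an element outside a component lies above all of it or below all of it. We can therefore partition the edges into $A$ and $B$, with $|A|,|B|\ge r$ and $e<f$ for all $e\in A$, $f\in B$.

Each edge of $A$ now has all of $B$ on its head side, and each edge of $B$ has all of $A$ on its tail side. Choose a vertex $o$ incident with edges of both sets. Every edge of $A$ points towards $o$ and has only edges of $A$ beyond it. Every edge of $B$ points away from $o$ and has only edges of $B$ beyond it. So the tree is an hourglass.

The internal columns of the matrix form a packing. Every other marked column uses some capacity of a pair that is not a cell. By validity,
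$$D\ge q_0\nu_0+q_1\nu_1+\sum_{e\in A,\,f\in B}w(r-u(e)-v(f)).\tag{4}$$

*Step 2: simplifying the two sides.* Let $s_0=\min_{e\in A}u(e)$. A longest path $P_e$ in $A$ carries the $u$-values $s_0,\dots,|A|-1$. The other $s_0$ edges carry values $u_1,\dots,u_{s_0}\ge s_0$. Counting comparable pairs gives
$$\nu_0=\binom{|A|}2-\sum_{e\in A}(|P_e|-1)=\sum_{e\in A}u(e)-\binom{|A|}2=\sum_{i=1}^{s_0}u_i-\binom{s_0}2.$$

Put $\psi(x)=\sum_{f\in B}w(r-x-v(f))$, which vanishes for $x\ge r$, and put $\phi(x)=q_0x+\psi(x)$. Let $s$ minimize $\phi$ over the integers $x\ge s_0$. Then
$$\begin{aligned}
q_0\nu_0+\sum_{e\in A}\psi(u(e))
&=\sum_{i=1}^{s_0}\phi(u_i)+\sum_{x=s_0}^{s-1}\phi(x)-q_0\binom s2+\sum_{x\ge s}\psi(x)\\
&\ge s\phi(s)-q_0\binom s2+\sum_{x\ge s}\psi(x)\\
&=q_0\binom{s+1}2+\sum_{i\ge0}\psi(\max\{i,s\}).
\end{aligned}$$
If $a=0$, then $A$ is a path, and we instead take $s=0$, which gives equality.

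Apply the same argument to $B$, using the function $x\mapsto\sum_{i\ge0}w(r-\max\{i,s\}-x)$ in place of $\psi$, and taking $t=0$ if $d=0$. Then (4) gives $D\ge Q(s,t)+E_w(s,t)$. If $s+t>r$, decrease $s$ and $t$ until their sum is $r$. This decreases $Q$ and keeps $E_w=0$. ∎

## 4. The iterated logarithm: Theorems A and B

### 4.1 Bounding all packings

**Lemma 5.** There are an absolute constant $C$ and a valid $w$ such that
$$W(j)\ge n(j-2\log^*j-C)\qquad\text{for all }j\ge0.$$

*Proof.* Put $L_1=256$ and $L_{i+1}=2^{\sqrt{L_i}}$. Let $\Lambda_i$ be the integer interval $[L_i,2L_i)$, and let $\theta_i=L_i/2-L_i^{3/4}>0$. The intervals $\Lambda_i$ are disjoint. For $\rho\ge1$ define
$$y(\rho)=\begin{cases}1/\theta_i&\rho\in\Lambda_i,\\0&\rho\notin\bigcup_i\Lambda_i,\end{cases}
\qquad
z(\rho)=\begin{cases}\rho&\rho<2L_1,\\ \rho\,\mathrm e^{-2\sqrt{L_i}}&2L_i\le\rho<2L_{i+1}.\end{cases}$$

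Call an internal column *heavy* if the sum of $y(\rho(c))$ over its marks $c$ is at least 1, and *light* otherwise. A packing contains at most $n\sum_{c\in\mathcal C}y(\rho(c))$ heavy columns.

We claim that at most $nz(\rho)$ light columns have a given corner of rank $\rho$. To the sets $I,J$ of Lemma 2 associate
$$Z=\big(\{\rho-i:i\in I\}\cup\{\rho-\max I-j:j\in J\}\big)\setminus\{\rho\}\subseteq[\rho-1].$$
Every element of $Z$ is the rank of a mark of the column. Also, $Z$ and $\max I$ determine $I$ and $J$. So each of the $2^{\rho-1}$ possible sets $Z$ arises from at most $\rho2^{r-\rho}$ columns. The total is at most $\rho2^{r-1}<\rho n$, which proves the claim for $\rho<2L_1$.

If $2L_i\le\rho<2L_{i+1}$, then $\Lambda_i\subseteq[\rho-1]$, and a light column has $|Z\cap\Lambda_i|<\theta_i$. Hoeffding's inequality [H] states that, for $x\ge0$,
$$\Pr\big(\operatorname{Bin}(L,\tfrac12)\le L/2-x\big)\le \mathrm e^{-2x^2/L}.$$
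Thus at most a fraction $\mathrm e^{-2\sqrt{L_i}}$ of the sets $Z$ can come from light columns. This proves the claim.

It follows that $w(\rho)=n(1-y(\rho)-z(\rho))$, for $\rho\ge1$, defines a valid function. The sum of $z$ is an absolute constant:
$$\sum_{\rho\ge1}z(\rho)\le2L_1^2+\sum_i2L_{i+1}^2\mathrm e^{-2\sqrt{L_i}}=2L_1^2+2\sum_i(2/\mathrm e)^{2\sqrt{L_i}}<\infty.$$
The sum of $y$ over $\Lambda_i$ is $L_i/\theta_i\le2+8L_i^{-1/4}$, and $\sum_iL_i^{-1/4}<\infty$.

Finally, $x_i=\sqrt{L_i}/4$ satisfies $x_1=4$ and $x_{i+1}=2^{2x_i-2}\ge2^{x_i}$. Hence $L_i\ge\operatorname{tw}(i)$, and at most $\log^*j$ of the intervals $\Lambda_i$ meet $[j]$. Therefore $\sum_{\rho\le j}(y(\rho)+z(\rho))\le2\log^*j+C$. ∎

### 4.2 A matching packing

**Lemma 6.** For $0\le k\le r$, the tree $T_{r-k,0}$ has a packing of size at least $2nr\log^*k-O(nr)$.

*Proof.* We may assume $k\ge1$. Fix $e\in A$ with $\kappa=r-u(e)\ge1$. Since $B$ is a path, $e$ lies in exactly one cell of each rank $1,\dots,\kappa$. Apply Lemma 2 with $I=\{0\}$. For every nonempty $Z\subseteq[\kappa]$, it gives $2^{r-\max Z}$ columns whose marks are exactly the cells of $e$ with ranks in $Z$.

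Consider an integer interval $(\tau,\tau+\ell]\subseteq[\kappa]$, where
$$\ell=\ell(\tau)=\lfloor n2^{\tau+2-r}\rfloor-1.$$
Note that $1\le\ell\le2^{\tau+2}-1$. Take all the columns just described for which $Z$ lies in this interval.

For each $\rho$ in the interval, exactly $2^{\rho-\tau-1}2^{r-\rho}=2^{r-\tau-1}$ of these columns have $\max Z=\rho$. Any given smaller rank in the interval is marked by exactly half of them. So each cell is marked at most
$$2^{r-\tau-1}\Big(1+\frac{\ell-1}2\Big)=2^{r-\tau-2}(\ell+1)\le n$$
times. The number of columns taken is
$$\ell\,2^{r-\tau-1}\ge2n-2^{r-\tau}\ge2n(1-2^{-\tau}).$$

Put $\tau_0=0$ and $\tau_{i+1}=\tau_i+\ell(\tau_i)$, and use all the disjoint intervals $(\tau_i,\tau_{i+1}]$ contained in $[\kappa]$. We have $\tau_{i+1}+3\le2^{\tau_i+3}$, so $\tau_i+3\le\operatorname{tw}(i+2)$. Hence at least $\log^*\kappa-3$ intervals fit. As $\tau_i\ge i$, they supply at least $2n(\log^*\kappa-5)$ columns.

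Different edges $e$ use disjoint sets of cells, so their packings can be combined. The values of $\kappa$ are $1,\dots,k$, together with $r-k$ further copies of $k$. Since $\log^*\kappa\ge\log^*k-1$ whenever $\kappa\ge\log k$, the sum of $\log^*\kappa$ over these $r$ values is at least
$$r(\log^*k-1)-(\log k)(\log^*k)=r\log^*k-O(r).\qquad∎$$

### 4.3 Proof of Theorem B

Let $d=0$. By (2), $T_{r-k,0}$ has $rk-\binom k2$ cells. Put
$$R(k)=q_0\binom{r+1}2+(a-1)\Big(rk-\binom k2\Big)-2nr\log^*k.$$
Recall that $n-q_0=a-1$. Lemmas 3 and 6 give $D\le R(k)+O(nr)$ whenever $(r-k,0)$ is allowed. Lemmas 4 and 5, with (3), give the matching lower bound. Therefore
$$D=\min_kR(k)+O(nr),$$
where $0\le k\le r$ if $a\ge1$, and $k=r$ if $a=0$. This proves the theorem for $a=0$.

Let $a\ge1$ and $K=\min\{r,p/a\}\ge1$. For $k=\lceil K\rceil$, the middle term of $R(k)$ is at most $2pr$, and $\log^*k=\log^*K$. This gives the required upper bound on $D$.

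For the lower bound, we show that every $0\le k\le r$ satisfies
$$R(k)\ge q_0\binom{r+1}2-2nr\log^*K-O(nr).$$
This is clear for $k\le K$. If $k>K$, then $K=p/a<r<p$, so $a\ge2$. Put $x=k/K$. The middle term of $R(k)$ is at least $ark/4\ge nrx/4$. Since $\operatorname{tw}(i)^2\le\operatorname{tw}(i+1)$, we also have
$$\log^*k\le\log^*K+\log^*x+1.$$
The inequality follows because $x/4-2\log^*x$ is bounded below for $x\ge1$. ∎

**Proof of Theorem A.** Take $a=0$ in Theorem B, and use $r=\log p+O(1)$ and $\log^*r=\log^*p+O(1)$. ∎

## 5. Exact values: Theorem C

Here we need a valid function that is accurate at small ranks. Put $\eta=\min\{\delta,n/12\}$.

**Lemma 7.** The following function, extended by zero to $\rho\le0$, is valid:
$$w(1)=\eta,\qquad w(2)=\frac n3-2\eta,\qquad w(\rho)=\frac{2n}3\big(1-(\rho-1)2^{1-\rho}\big)\quad(\rho\ge3).$$

*Proof.* Let $c_\rho$ be the number of cells of rank $\rho$. Split a packing into $H_1$ columns that mark a cell of rank 1 and $H_2$ columns that do not.

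Suppose an internal column with several marks has a mark at a cell of rank 1. By Lemma 2, that cell is not its corner. It is therefore obtained from a cell of rank 2 by moving one of the two edges a step towards $o$. At most $2c_2$ cells arise in this way. Every other cell of rank 1 is marked by only $2^{r-1}=n-\delta\le n-\eta$ internal columns. Hence
$$H_1\le nc_1-\eta(c_1-2c_2).$$

Among the other $H_2$ columns, consider those with a given corner of rank $\rho\ge2$. At most $2^{r-\rho}$ have one mark, and at most $2(\rho-2)2^{r-\rho}$ have two. Count all marks of the $H_2$ columns, adding 2 for each column with one mark and 1 for each column with two. This gives
$$3H_2\le\sum_{\rho\ge2}c_\rho\big(n+2(\rho-1)2^{r-\rho}\big)\le n\sum_{\rho\ge2}c_\rho\big(1+2(\rho-1)2^{1-\rho}\big).$$
Subtracting the bounds on $H_1$ and $H_2$ from $n|\mathcal C|$ proves validity. ∎

This function is nondecreasing. Using $\sum_{\rho\ge2}(\rho-1)2^{1-\rho}=2$, we obtain
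$$w(2)\ge\frac n6,\quad w(3)=\frac n3,\quad w(5)=\frac n2,\quad W(2)\ge\frac n4,\quad W(j)\ge n\Big(\frac{2j}3-\frac{25}{12}\Big)\ \ (j\ge1).\tag{5}$$

**Proof of Theorem C.** Let $\Delta$ be the claimed value. If $s+t=r$, then $T_{s,t}$ has no cells. If $s+t=r-1$, it has $(s+1)(t+1)$ cells, each of which is the only mark of $n-\delta$ columns. So Lemma 3 gives $D\le\Delta$.

Take $w$ from Lemma 7 and put $\Phi=Q+E_w$. By Lemma 4, it suffices to prove $\Phi(s,t)\ge\Delta$ for every allowed pair. If $k=0$, or if $k=1$ and $\eta=\delta$, then $\Phi(s,t)$ is one of the numbers defining $\Delta$. We may therefore assume
$$k\ge2,\qquad\text{or}\qquad k=1\text{ and }\eta=n/12.\tag{6}$$

*Under hypothesis (ii).* Here $a\ge1$, so $(s+1,t)$ is allowed. By (6), $w(k)\ge n/12\ge q_0$. Formula (3) gives
$$\Phi(s+1,t)-\Phi(s,t)=(s+1)\Big(q_0-w(k)-t\big(w(k)-w(k-1)\big)\Big)\le0.$$
Induction on $k$ completes this case.

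*Under hypothesis (i).* Here $q_0,q_1\le n$. Put $X=\binom{s+1}2+\binom{t+1}2$. It suffices to find $s'\ge s$ and $t'\ge t$ with $s'+t'=r$ and
$$\frac{E_w(s,t)}n\ge\binom{s'+1}2+\binom{t'+1}2-X,\tag{7}$$
because then $\Phi(s,t)\ge Q(s',t')\ge\Delta$. This task is symmetric in $s$ and $t$, so assume $s\le t$.

**Case 1: $k\le2$ or $t\ge r/2$.** Since $r\ge28$, we have $t\ge13$ and $k\le t$. Take $(s',t')=(s+k,t)$ and put $G(j)=(tw(j)+W(j))/n$. By (3), inequality (7) reads
$$sG(k)+\sum_{j=1}^kG(j)\ge sk+\sum_{j=1}^kj.$$
For $k=1$ this holds because $G(1)=(t+1)/12\ge1$. For $k\ge2$ it follows from these consequences of (5):
$$G(1)+G(2)\ge t/4\ge3,\qquad G(2)\ge t/6\ge2,\qquad G(3),G(4)\ge t/3\ge4,$$
$$G(j)\ge\frac t2+\frac{2j}3-\frac{25}{12}\ge j+\frac t6-\frac{25}{12}\ge j\qquad(5\le j\le t).$$

**Case 2: $k\ge3$ and $t<r/2$.** Take $(s',t')=(\lfloor r/2\rfloor,\lceil r/2\rceil)$. By (2), (3), (5) and $X\ge st$,
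$$\begin{aligned}
\frac{E_w(s,t)}n+X
&\ge\frac{st}3+\frac23\Big(\binom{r+1}2-X-st\Big)-\frac{25r}{12}+X\\
&\ge\frac{r(r+1)}3-\frac{25r}{12}\ \ge\ \frac{(r+1)^2}4\ \ge\ N_r.
\end{aligned}$$
The third inequality is equivalent to $r^2-27r-3\ge0$, which holds for $r\ge28$. This proves (7). ∎

**Proof of Corollary D.** The size of $m$ was used only through
$$m\ge2r+2,\qquad 2^{m-3}>n\binom{r+1}2,\qquad m\ge\nu_0+\nu_1+2r.$$
The first two hold when $m\ge N_r+2r$ and $r\ge28$. Lemma 3 for $T_{\lfloor r/2\rfloor,\lceil r/2\rceil}$ gives $q(\nu_0+\nu_1)\le D\le qN_r$, so the third holds too. Thus the formula of Theorem C applies.

Its first minimum is $qN_r$. For $s+t=r-1$, put $X=\binom{s+1}2+\binom{t+1}2$, whose least value is $N_{r-1}$. By (2), the corresponding candidate is
$$qX+\delta\Big(\binom{r+1}2-X\Big).$$
Note that $\binom{r+1}2=N_r+N_{r-1}$. If $q\ge\delta$, the least such candidate is $qN_{r-1}+\delta N_r$. If $q<\delta$, all of them exceed $qN_r$. This proves the formula.

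The final criterion follows from $N_r-N_{r-1}=\lceil r/2\rceil$ and $N_r=\lceil r/2\rceil(\lfloor r/2\rfloor+1)$. ∎
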